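\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Ps}{\mathbf{P}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Qb}{\overline{\mathbf{Q}}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\length}{length}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Nodal surfaces and the expected dimension]{Nodal surfaces with deformation spaces of the expected dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For $d\geq 14$ we prove that the space of surfaces of degree $d$ in $\Ps^3$ with $\delta$ nodes is irreducible, reduced and of the expected dimension if $\delta<(\lceil 2d/5\rceil+1)(d-1)$. The bound is sharp: when equality holds there is exactly one further component, and its dimension is too large. We also find the sharp bound for $d=8,10,12,13$.

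The statement on the dimension was previously known for $\delta\leq 4d-5$.
\end{abstract}
\maketitle

\section{Introduction}
Let $V_{d,\delta}$ be the scheme of forms of degree $d$ defining a surface in $\Ps^3$ with $\delta$ nodes and no other singularities. Dimca \cite{Dim} proved that $V_{d,\delta}$ is smooth of codimension $\delta$ if $d\leq 7$. Kloosterman \cite{Klo} obtained the same conclusion for $d\geq 8$ and $\delta\leq 4d-5$, and found surfaces with $4d-4$ nodes at which the tangent space is too large.

For $d>8$ these surfaces do not fill a component. Hence they do not tell us when $V_{d,\delta}$ stops being reduced or stops having the expected dimension. We show that this happens only at about $\frac25d^2$ nodes.

Throughout we assume $d\geq 8$. Set
\[ \phi(a)=ad-\tfrac52a(a-1)-3, \]
and let $\alpha$ be the least positive integer with $\phi(\alpha)\leq 0$. Then $\alpha=\lceil 2d/5\rceil+1$, except that $\alpha=4$ for $d=8$ and $\alpha=6$ for $d=13$. We have $\phi(\alpha)<0$ unless $d=13$, and $\alpha\leq d/2$ unless $d\in\{9,11\}$. Put
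\[ \delta_0=\alpha(d-1) \ \mbox{ if } d\neq 9,11,\qquad \delta_0=\tbinom d2\ \mbox{ if } d=9,11.\]

\begin{theorem}\label{thmMain} If $\delta<\delta_0$ then $V_{d,\delta}$ is an irreducible and reduced local complete intersection of codimension $\delta$. In particular, a general surface in $V_{d,\delta}$ has unobstructed deformations.
\end{theorem}

For $d=50$, for example, this covers $\delta\leq 1028$ instead of $\delta\leq 195$.

To see that the bound is optimal, let $4\leq a\leq d/2$ and let $L_a\subset V_{d,a(d-1)}$ be the closure of the locus of forms $\ell f_1+f_2^2f_3$ with $\deg \ell=1$ and $\deg f_2=a$. These families were introduced in \cite[Section 4]{Klo}, where their codimension $a(d-1)+\phi(a)$ is computed.

\begin{theorem}\label{thmSharp} Suppose $d\neq 9,11$. Then $V_{d,\delta_0}$ has exactly two irreducible components. One is generically smooth of codimension $\delta_0$. The other is supported on $L_\alpha$; it has codimension less than $\delta_0$ if $d\neq 13$, and it is nonreduced if $d=13$.
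\end{theorem}

For $d=9$ and $d=11$ we do not determine the optimal bound.

The proofs have three parts. A dimension count shows that, on a component other than $L_\alpha$, no plane contains many nodes of a general member. If the nodes have defect in degree $d$, we deduce from this that the nodes causing the defect lie on a curve of degree less than $d$. A cone over that curve then yields more than $\delta$ conditions on the component, which is impossible. For irreducibility we produce a curve in a different way and apply the same count.

In \cite[Section 4]{Klo} it is left open whether, for $a<d/2$ and $\phi(a)<0$, the locus $L_a$ is a nonreduced component or lies in a larger one. As an application we settle this.

\begin{theorem}\label{thmLa} Let $4\leq a\leq d/2$. Then $L_a$ is the support of a component of $V_{d,a(d-1)}$ if and only if $a\geq\alpha$. For $\alpha\leq a<d/2$ this component is generically nonreduced.
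\end{theorem}

The deformation theory of nodal surfaces goes back to \cite{BW}. The bound $4d-5$ also holds for arbitrary isolated singularities, counted by their Tjurina numbers \cite{dPW,ST}. We know of no better earlier bound valid for all components of $V_{d,\delta}$; it is the one used in the recent paper \cite[Remark 2.5]{CG}. For the components in low degree see \cite{Cat}.

\section{Preliminaries}
Let $S=\C[x_0,\dots,x_3]$. For a subscheme $Y\subset\Ps^3$ let $I(Y)$ be its ideal, $h_Y$ its Hilbert function and $\Delta h_Y(j)=h_Y(j)-h_Y(j-1)$. If $Y$ is finite then $\Delta h_Y$ is the Hilbert function of $S/(I(Y),\ell)$ for a general linear form $\ell$, and $\epsilon_k(Y)=\length(Y)-h_Y(k)$ is the \emph{defect} of $Y$ in degree $k$. We set $\binom m2=0$ for $m<2$.

We need the following special cases of three standard theorems; see \cite{Gre1}.

\begin{theorem}[Macaulay, Gotzmann, Green]\label{thmHilb}
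Let $R$ be the quotient of a polynomial ring over a field of characteristic zero by a homogeneous ideal $I$. Let $h$ be its Hilbert function and let $i\geq1$.
\begin{enumerate}
\item If $h(i)\leq i$ then $h(i+1)\leq h(i)$. If moreover $h(i+1)=h(i)$ then $I_i$ and $I_{i+1}$ define the same scheme, which is finite of length $h(i)$.
\item If $h(i)\leq i+c$ with $0\leq c\leq i$, then $h(j)\leq j+c$ for all $j\geq i$.
\item If $h(i)\leq 2i$ then $\dim (R/\ell R)_i\leq 1$ for a general linear form $\ell$.
\end{enumerate}
\end{theorem}

For $0\leq i\leq j$ and $c\geq 0$ the first two parts give
\begin{align}
h(j)\geq y&\implies h(i)\geq\min(i+1,y),\label{eqM1}\\
h(j)\geq j+1+c&\implies h(i)\geq i+1+\min(i,c).\label{eqM2}
\end{align}

\begin{lemma}\label{lemTail} Let $Y$ be a finite set and let $0\leq u<d$ and $w\geq0$ be integers with $h_Y(d)-h_Y(u)>(d-u)(u-w)$. Then $\Delta h_Y(i)\geq\min(i+1,u+1-w)$ for $0\leq i\leq u$. The sum of these lower bounds is at least $\binom{u+2}2-\binom{w+1}2$.
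\end{lemma}
\begin{proof} We have $\Delta h_Y(j)\geq u+1-w$ for some $j>u$. Now apply (\ref{eqM1}).\end{proof}

The next lemma is a variation on the main estimate of \cite{Klo}.

\begin{lemma}\label{lemDef} Let $1\leq q\leq d-1$ and let $Y$ be a set of at most $q(d-1)$ nodes of a nodal surface of degree $d$. Then $\epsilon_{d-1}(Y)\leq\binom{q-1}2$ and $\epsilon_d(Y)\leq\binom{q-2}2$.
\end{lemma}
\begin{proof}
Let $m(j)=\max(0,\min(j+1,q,q+d-2-j))$, so that $\sum_j m(j)=q(d-1)$. The space $I(Y)_{d-1}$ contains the partial derivatives of the equation, so its base locus is finite. Suppose $\Delta h_Y(j)<m(j)$ for some $j$. By Theorem~\ref{thmHilb}(1), $\Delta h_Y$ is nonincreasing from degree $j$ on, and from degree $\max(j,d-2)$ on it decreases strictly until it vanishes. Hence $\Delta h_Y(i)\leq m(i)$ for all $i\geq j$.

So for each $k$, either $\Delta h_Y\geq m$ in all degrees $\leq k$, or $\Delta h_Y\leq m$ in all degrees $>k$. In both cases $\epsilon_k(Y)\leq\sum_{i>k}m(i)$.
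\end{proof}

Let $C\subset\Ps^3$ be a reduced curve of degree $e$, with normalization $\tilde C$ and general plane section $Z$. Put
\[ p_g(C)=1-\chi(\cO_{\tilde C}),\qquad \sigma=\sigma(C)=\sum_{j\geq0}(e-h_Z(j))\leq\tbinom e2 .\]
Castelnuovo's inequality $\Delta h_C(j)\geq h_Z(j)$ yields
\begin{equation}\label{eqCast} h_C(j)\geq e(j+1)-\sigma,\qquad p_g(C)+\#C_{\sing}\leq p_a(C)\leq\sigma-e+1.\end{equation}
If $h_Z(j)\geq\min(2j+1,e)$ for all $j$, then
\begin{equation}\label{eqNonplanar} \sigma\leq \tfrac14e^2,\qquad h^1(\cO_{\tilde C}(1))\leq h^1(\cO_C(1))\leq\sum_{j\geq2}(e-h_Z(j))\leq\tfrac14(e-4)^2.\end{equation}
This applies when $C$ is irreducible and not contained in a plane \cite[Section III.2]{ACGH}.

We use two more facts on curves. A reduced, possibly reducible, curve of degree $e$ is $e$-regular \cite[Section 1]{GLP}. A family of reduced plane curves of degree $e$ with given $p_g$ has dimension at most $3e+p_g-1$ (apply \cite{Zar} to each component). In particular, reduced plane curves with at least $m$ singular points have codimension at least $m$.

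\section{Deformations of nodal surfaces}\label{secDef}
Let $f\in V_{d,\delta}\subset S_d$, let $X=V(f)$ and let $\Sigma$ be the set of nodes. Choose an affine chart containing $\Sigma$ and identify $S_j$ with the polynomials of degree at most $j$. For $p\in\Sigma$, each $f'$ near $f$ has a unique critical point $p(f')$ near $p$, and $V_{d,\delta}$ is locally defined by the $\delta$ equations $f'(p(f'))=0$. Its tangent space at $f$ is $I(\Sigma)_d$. Hence every component $W$ through $f$ satisfies
\[ h_\Sigma(d)\leq\codim W\leq\delta. \]
We give $W$ its reduced structure.

The inverse of the Hessian of $f$ is a nondegenerate symmetric form $\langle\ ,\ \rangle_p$ on the cotangent space $T^*_p\Ps^3$. If $f$ moves in the direction $g$ then $p$ moves with velocity $-\Hess_p(f)^{-1}dg$. So a polynomial $Q$ that vanishes at $p$ and moves in the direction $\dot Q$ keeps vanishing there to first order if and only if
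\begin{equation}\label{eqMove} \dot Q(p)=\langle dQ,dg\rangle_p.\end{equation}

\emph{From now on $W$ is a component of $V_{d,\delta}$ and $f\in W$ is very general}, meaning that $f$ lies in no proper subvariety of $W$ defined over $\Qb$. Let $y$ be an auxiliary object, such as a plane or a curve, and consider the Zariski closure of $(f,y)$ over $\Qb$. It dominates $W$, and near $(f,y)$ all incidences and numerical invariants are constant on it. Let $W_y\subset W$ be its fiber over $y$. Then
\begin{equation}\label{eqFib} \dim W\leq\dim\{y\}+\dim T_fW_y,\end{equation}
where $\dim\{y\}$ is the dimension of the closure of $y$ over $\Qb$.

Let $H$ be a plane, say $x_0=0$. Write $f=x_0f_1+f_2^2f_3$ with $f_2,f_3\in\C[x_1,x_2,x_3]$ and $f_3$ squarefree, and let $a=\deg f_2\geq0$. The singular points of $X$ on $V(x_0,f_2)$ are the points of $V(x_0,f_1,f_2)$. Since they are nodes, this intersection is transversal and has $a(d-1)$ points. Conversely, by Bertini's theorem a general form of this shape has these nodes and no other singularities. The identity
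\begin{equation}\label{eqCodim} \tbinom{d+2}2-\tbinom{a+2}2-\tbinom{d-2a+2}2-2=a(d-1)+\phi(a)\end{equation}
gives the codimension of $L_a$. By the Koszul complex, the nodes of a general member of $L_a$ have defect $\binom{a-2}2$ in degree $d$. The tangent space to $V_{d,a(d-1)}$ at this member therefore has dimension
\begin{equation}\label{eqTan} \dim L_a+\phi(a)+\tbinom{a-2}2=\dim L_a+a(d-2a).\end{equation}

\begin{lemma}\label{lemPlane} With this notation let $\Sigma'=\Sigma\setminus V(x_0,f_2)$ and $m=\#(\Sigma'\cap H)$. Then
\[ \codim W\geq\delta+\phi(a)+m-\epsilon_{d-1}(\Sigma').\]
\end{lemma}
\begin{proof}
Take $y=(H,f|_H)$. The points of $\Sigma'\cap H$ are singular points of the reduced plane curve $V(f_3)$, so
\[ \dim\{y\}\leq 3+\tbinom{a+2}2+\tbinom{d-2a+2}2-1-m.\]
The members of $W_y$ have the form $f+x_0g$. The $m$ nodes stay in the finite singular locus of $V(f_3)$, so they do not move and $g$ vanishes at them. Tangent vectors also vanish at the nodes outside $H$. Hence $T_fW_y\subset x_0I(\Sigma')_{d-1}$. Now combine (\ref{eqFib}) and (\ref{eqCodim}).
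\end{proof}

\begin{lemma}\label{lemCone} Let $C$ be a reduced curve of degree $e<d$. Put $u=d-e$ and
\[ \tau=h_{\Sigma\setminus C_{\sing}}(u)-(3e+p_g(C)-1).\]
Then $\tau\geq h_\Sigma(u)-2e-\sigma$ and $\codim W\geq h_{\Sigma\cap C}(d)+\tau$. If $C\subset X$ then also
\[ \codim W\geq h_C(d)+\tau-h^0(\cO_{\tilde C}(1)).\]
\end{lemma}
\begin{proof}
The bound for $\tau$ follows from (\ref{eqCast}). Let $P\in S_e$ define the cone over $C$ with a general vertex defined over $\Qb$. Then $P$ does not vanish at any point of $\Sigma\setminus C$. If $p\in\Sigma$ is a smooth point of $C$ then $dP$ is a general conormal vector to $C$ at $p$. A nondegenerate ternary form has no isotropic plane, so $\langle dP,dP\rangle_p\neq0$.

Take $y=V(P)$ and $T=T_fW_y$. Then $\dim\{y\}\leq3e+p_g(C)-1$. If $Pg\in T$ then $g$ vanishes on $\Sigma\setminus C$, and by (\ref{eqMove}) also at the nodes that are smooth points of $C$. So $T\cap PS_u$ has codimension at least $h_{\Sigma\setminus C_{\sing}}(u)$ in $PS_u$. Since $T+PS_u\subset I(\Sigma\cap C)_d$, the first bound for $\codim W$ follows from (\ref{eqFib}).

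If $C\subset X$, take $y=C$ instead. A curve is determined by its projection from the vertex together with a section of $\cO_{\tilde C}(1)$, so the bound for $\dim\{y\}$ increases by $h^0(\cO_{\tilde C}(1))$. This time $T+PS_u\subset I(C)_d$.
\end{proof}

\section{Proofs of the theorems}
Put $n=\lceil d/2\rceil$ and $N=\binom{\alpha-1}2+3$. We will use that $\alpha\leq n$ and $2d+4\leq5\alpha\leq2d+9$. Call the component $W$ \emph{admissible} if $\delta\leq\binom d2$, $\codim W\leq\alpha(d-1)$, and no plane contains more than $N$ points of $\Sigma$. In that case
\begin{equation}\label{eqUpper}
\codim W\leq\min\left(\binom d2,\ \frac{2d^2+7d-9}5,\ \frac{15d^2+3d-18}{32}\right),
\end{equation}
the third number being a convex combination of the first two, with weights $\frac{11}{16}$ and $\frac5{16}$.

\begin{proposition}\label{prpAdm} The component $W$ is admissible in each of the following cases:
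\begin{enumerate}
\item[(i)] $\delta\leq\delta_0$ and $W$ is not $L_\alpha$;
\item[(ii)] $W\supsetneq L_b$ with $\alpha<b\leq d/2$.
\end{enumerate}
\end{proposition}
\begin{proof}
In case (i) put $b=\alpha$ and $\theta=0$. In case (ii) put $\theta=\phi(b)$. Then $\delta\leq\min(\binom d2,b(d-1))$ and $\codim W\leq\delta+\theta$. Both $b(d-1)+\phi(b)$ and $\binom{b-1}2+\phi(b)$ are decreasing for $b\geq\alpha$. Hence $\codim W\leq\alpha(d-1)$ and $\binom{b-1}2+\theta+3\leq N$.

Let $H$ be a plane, with $a$ and $m$ as in Lemma~\ref{lemPlane}. Then $a\leq b$, and $a=b$ would give $W=L_b$. So $q=b-a$ is positive, and Lemmas~\ref{lemDef} and~\ref{lemPlane} give
\begin{equation}\label{eqPl} \phi(a)-\theta+m\leq\tbinom{q-1}2.\end{equation}
Suppose $2a\geq q+3$. In case (ii) we have
\[ \phi(a)-\phi(b)=q\left(\tfrac52(a+b-1)-d\right)\geq\tfrac52aq>\tbinom{q-1}2.\]
In case (i) we have $\phi(a)>0$, and for $q\geq3$ also
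\[ \phi(a)\geq\tfrac12a(5q-4)-3\geq\tfrac14(q+3)(5q-4)-3>\tbinom{q-1}2.\]
Either way (\ref{eqPl}) fails. Hence $2a\leq q+2$, that is, $3a\leq b+2$. Using (\ref{eqPl}) again,
\[ \#(\Sigma\cap H)=a(d-1)+m\leq a(3a-b-2)+\tbinom{b-1}2+\theta+3\leq N.\qedhere\]
\end{proof}

\begin{proposition}\label{prpCurve} Suppose $W$ is admissible and $\epsilon_d(\Sigma)>0$. Then there are a subset $B\subset\Sigma$ and a reduced curve $C\supset B$ of degree $e$, with general plane section $Z$, such that
\begin{enumerate}
\item $4\leq e<d$ and $\epsilon_d(\Sigma)\leq\binom{e-2}2$;
\item $\Delta h_B(j)\geq h_Z(j)$ for $j\leq d-e$, and $h_B(d)\geq e(d+2)-2\sigma-1$;
\item $\sigma\leq e^2/4$ or $e<d/4$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take a general relation $\sum_p\lambda_pg(p)=0$ valid for all $g\in S_d$, and let $B\subset\Sigma$ be its support. Then $\epsilon_d(B)=\epsilon_d(\Sigma)$.

\emph{Step 1: an inequality for planes.} The images of $S_j$ and $S_{d-j}$ in $\C^B$ are orthogonal for the nondegenerate form given by $\lambda$. Hence $h_B(j)+h_B(d-j)\leq\#B$. Let $d/2\leq j\leq d$ and $i=d-j$. If $\Delta h_B(j)\geq d+1$, then (\ref{eqM2}) gives
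\[ \#B\geq\tbinom{j+2}2+ij-\tbinom i2+(i+1)^2>\tfrac12d^2,\]
which is false. So $\Delta h_B(j)\leq d$. If $Y$ is a subscheme of a plane $H$ and $I(B)_j\subset I(Y)_j$, it follows that
\begin{equation}\label{eqY} h_Y(j)\leq h_B(j)-h_{B\setminus H}(j-1)\leq\Delta h_B(j)+\#(B\cap H)\leq d+N.\end{equation}
Here the second term is the dimension of $S/(I(B)+I(H))$ in degree $j$. We record that
\begin{equation}\label{eqdN} d+N\leq2n+\tbinom{n-1}2+3<\tbinom{n+2}2.\end{equation}

\emph{Step 2: a Gorenstein algebra.} Let $K=\C(\ell_0,\dots,\ell_3)$, where the $\ell_i$ are indeterminates, and let $\ell=\sum\ell_ix_i$. Define a functional on $K[x]_{d+1}$ by
\[ \Lambda(g)=\sum_{p\in B}\lambda_p\,g(p)/\ell(p).\]
Let $J\subset K[x]$ be the largest homogeneous ideal with $\Lambda(J_{d+1})=0$. It contains $\ell$. The elements $1/\ell(p)$ are linearly independent over $\C$, so $J\cap S_j=I(B)_j$ for $j\leq d+1$. The algebra $G=K[x]/J$ is Artinian Gorenstein with socle degree $d+1$. Its Hilbert function satisfies $h_G(j)=h_G(d+1-j)$ and $h_G\leq\Delta h_B$.

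Call an ideal \emph{stable} if it is preserved by all the derivations $D_{ik}=x_i\partial_{\ell_k}-x_k\partial_{\ell_i}$. These kill $\ell$. For $g\in J_j$ and $g'\in S_{d-j}$ we therefore have
\[ \Lambda(g'D_{ik}g)=\partial_{\ell_k}\Lambda(x_igg')-\partial_{\ell_i}\Lambda(x_kgg')=0,\]
so $J$ is stable. The $D_{ik}$ span the tangent spaces to the fibers of the projection $\{(x,\ell):\ell(x)=0\}\to\Ps^3$. Hence the subvariety defined by a stable homogeneous prime containing $\ell$ is a union of fibers. In other words, such a prime defines $Y\cap V(\ell)$ for a subvariety $Y\subset\Ps^3$ defined over $\C$.

Let $\ell'$ be a general linear form and put $b_j=\dim(G/\ell'G)_j$. We claim:
\begin{itemize}
\item[$(*)$] If $j\geq2$ and $b_{j-1}=b_j=1$, then there is a plane $H\subset\Ps^3$ such that $J_{j-1}$ and $J_j$ vanish on the line $H\cap V(\ell)$.
\end{itemize}
Indeed, by Theorem~\ref{thmHilb}(1) the two spaces cut out the same reduced point on a general line in $V(\ell)$. So in $K[x]/(\ell)$ they have the same greatest common divisor $\mu$, and $\mu$ is linear. Pick $\mu g\in J_{j-1}$ with $\mu\nmid g$. From $D_{ik}(\mu g)\in J_j$ we get $\mu\mid D_{ik}\mu$. Thus $(\ell,\mu)$ is stable, and $(*)$ follows.

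\emph{Step 3: the curve.} If $h_G(n-1)\geq2n-1$, then (\ref{eqM2}) and symmetry give $\#B\geq\dim G\geq2n^2$, which is false. So $e:=h_G(n-1)\leq2n-2<d$, and $b_n\leq b_{n-1}\leq1$ by Theorem~\ref{thmHilb}. If $b_n=1$ then $(*)$ gives $I(B)_n\subset I(H)$, contradicting (\ref{eqY}) and (\ref{eqdN}). Hence multiplication by $\ell'$ maps $G_{j-1}$ onto $G_j$ for all $j\geq n$. By symmetry it is bijective for $j=n,n+1$.

The operators $x_i/\ell'$ on $G_{n-1}$ therefore commute, and $(\ell')^{n-1}$ is a cyclic vector. This makes $G_{n-1}$ the coordinate ring of a scheme $Z\subset V(\ell)\setminus V(\ell')$ of length $e$. We have $I(Z)_j=J_j$ for $j=n-1,n,n+1$, and hence for all $j\leq n+1$. As $h_Z(n-1)=e$, the ideal $I(Z)$ is generated in degrees at most $n$. So $I(Z)\subset J$ and $I(Z)$ is stable. In characteristic zero the minimal primes of a stable ideal are stable \cite{Sei}. Thus $Z_{\mathrm{red}}=C\cap V(\ell)$ for a reduced curve $C\subset\Ps^3$.

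Let $p\notin C$. For each component $C_i$ of $C$ choose a cone $V(P_i)$ over $C_i$ that misses $p$, and let $m_i$ be the length of $Z$ at a geometric point of $C_i\cap V(\ell)$. The form $\prod P_i^{m_i}$ has degree $e$ and lies in $I(Z)\subset J$, so it vanishes on $B$. This shows $B\subset C$.

Since $C$ is $d$-regular, $I(C)$ and $\ell$ generate the ideal of $C\cap V(\ell)$ in degree $d+1$. So that ideal lies in $J$, and $e\leq\deg C$. Hence $Z=C\cap V(\ell)$. Intersecting $C$ with a general polar of $X$ gives $\#B\leq e(d-1)$, and (1) follows from Lemma~\ref{lemDef}.

Let $\rho$ be the least integer with $h_Z(\rho)=e$, so that $\rho<\min(e,n)$. By symmetry $J_j=I(Z)_j$ for $j\leq d+1-\rho$, and $\dim G=e(d+2)-2\sigma$. This gives (2).

\emph{Step 4: proof of (3).} For $j\leq\rho$ we have $b_j=\Delta h_Z(j)>0$. If $b_j=1$ for some $1\leq j\leq\rho$ then $b_j=\dots=b_\rho=1$, and $h_Z(j)=e-\rho+j$. So if $e\geq2\rho$ then $h_Z(j)\geq\min(2j+1,e)$ for all $j$, and $\sigma\leq e^2/4$.

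Suppose $e<2\rho$. Then $b_{\rho-1}=b_\rho=1$. Let $H$ be the plane given by $(*)$ and let $Z'=Z\setminus H$. For $j=\rho-1$ and $j=\rho$ we have $h_{Z'}(j-1)=h_Z(j)-j-1=e-\rho-1$. Hence $Z'$ has $e-\rho-1$ points, and $C$ contains a curve $Y\subset H$ of degree $a=\rho+1\leq n$. For $j=d+1-\rho$ we have $I(B)_j=I(C)_j$, so (\ref{eqY}) gives
\[ \tfrac12a(2d+7-3a)\leq d+N.\]
The left hand side is concave in $a$. At $a=n$ it is at least $\binom{n+2}2$, which exceeds $d+N$. At $a=(d+12)/8$ it equals
\[ \frac{(d+12)(13d+20)}{128}>d+3+\frac{(2d+4)(2d-1)}{50}\geq d+N.\]
Therefore $a<(d+12)/8$ and $e\leq2a-3<d/4$.
\end{proof}

\begin{remark} A Gorenstein quotient of socle degree $d+1$ is also the main tool in \cite{Klo}. Differentiating with respect to the hyperplane is an idea taken from the lifting theorems of Strano and Green, see \cite{Gre2}. The construction of $Z$ is a case of a result of Iarrobino and Kanev \cite[Chapter 5]{IK}, and the count of collinear points in Step 4 is a case of a theorem of Davis \cite{Dav}.
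\end{remark}

\begin{proposition}\label{prpReg} If $W$ is admissible then $\epsilon_d(\Sigma)=0$.
\end{proposition}
\begin{proof}
Suppose not, and take $B$ and $C$ as in Proposition~\ref{prpCurve}. Put $c=\codim W$, $u=d-e$ and $\Gamma=ed-3\sigma-1$. By Lemma~\ref{lemCone},
\begin{equation}\label{eqGamma} \delta\geq c\geq\Gamma+h_\Sigma(u).\end{equation}
Also $\Delta h_\Sigma(i)\geq\Delta h_B(i)\geq h_Z(i)$ for $i\leq u$. In each of the cases below we find a lower bound for $c$ that contradicts (\ref{eqUpper}).

If $e>\frac35d$ then $\sigma\leq e^2/4$, and
\[ c\geq h_B(d)\geq e(d+2)-\tfrac12e^2-1>\tfrac{21}{50}d^2+\tfrac65d-1.\]
If $\frac12d<e\leq\frac35d$ then $\sigma\leq e^2/4$ and $h_\Sigma(u)\geq e(u+1)-\sigma$, so
\[ c\geq e(2u+1)-1>\tfrac{12}{25}d^2+\tfrac12d-1.\]

Now let $e\leq d/2$. From (\ref{eqGamma}) and $e\geq4$ we get
\[ h_\Sigma(d)-h_\Sigma(u)\geq\Gamma-\tbinom{e-2}2\geq e(u+1-w_0),\qquad w_0=\frac{3\sigma}e-\frac{e+1}2.\]
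So Lemma~\ref{lemTail} applies with $w=\max(0,\lfloor w_0\rfloor)$. Combining it with $\Delta h_\Sigma(i)\geq h_Z(i)$, we find for $i\leq u$ that
\[ \Delta h_\Sigma(i)\geq\min(i+1,u+1-w)+h_Z(i)-\min(i+1,e).\]
Summation gives $h_\Sigma(u)\geq\binom{u+2}2-\binom{w+1}2+\binom e2-\sigma$, and (\ref{eqGamma}) becomes
\[ c\geq\tbinom d2+2u+e^2-4\sigma-\tbinom{w+1}2.\]
If $\sigma\leq e^2/4$ then $w\leq\frac14e-\frac12$, and $c\geq\binom d2+d-\frac1{128}d^2$. Otherwise $e<d/4$. Then $\sigma\leq\binom e2$ gives $w\leq e-2$, and
\[ c\geq\tbinom d2+2d-\tfrac32e^2>\tfrac{13}{32}d^2+\tfrac32d.\qedhere\]
\end{proof}

It remains to show that only one component has no defect. Write $2\Sigma$ for the scheme defined by the square of the ideal sheaf of $\Sigma$. The forms in $V_{d,\delta}$ with $\epsilon_d(2\Sigma)=0$ make up an open subset $U_\delta$. It is parametrized by an open subset of a vector bundle over an open set of configurations of $\delta$ points. So if $U_\delta$ is nonempty, then it is irreducible and its general member has its nodes at general points.

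\begin{proposition}\label{prpIrr} Let $\delta\leq\delta_0$ and $(d,\delta)\neq(9,36)$. If $\epsilon_d(\Sigma)=0$ then $\epsilon_d(2\Sigma)=0$.
\end{proposition}
\begin{proof}
Take a counterexample $W$ with $\delta$ minimal. Then $\delta\geq3$, $T_fW=I(\Sigma)_d$ and $\codim W=\delta$, and $W$ is admissible by Proposition~\ref{prpAdm}. Put $t=\lfloor d/2\rfloor$. Our assumptions give $\binom{t+3}3\geq\delta$, and $\binom{t+3}3\geq\delta+7$ if $d$ is even.

\emph{Step 1: no node is separated.} Call $p\in\Sigma$ \emph{separated} if some $F_p\in S_t$ vanishes on $\Sigma\setminus\{p\}$ but not at $p$. Suppose this happens, and let $F_p$ vary holomorphically with $f'\in W$. The polynomials $f'+zF_p^2$, with $z$ small, fill the smooth germ of codimension $\delta-1$ on which the other nodes persist. Those nodes do not depend on $z$. By minimality of $\delta$, the set $\Sigma\setminus\{p\}$ is general and $\epsilon_d(2(\Sigma\setminus\{p\}))=0$.

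To reach a contradiction it now suffices to find a separated node $q$ such that the forms of degree $d$ singular along $\Sigma\setminus\{q\}$ span $\cO_q/\mathfrak m_q^2$. If $d$ is odd, take $q=p$ and use $F_p^2S_1$.

Let $d$ be even. Then $h_\Sigma(t)=\delta$, so every node is separated. Pick distinct $q,q'\in\Sigma\setminus\{p\}$. Two double points and $\delta-3$ general points impose independent conditions on $S_t$, so $I(\Sigma\setminus\{p\})_t$ maps onto $T^*_q\Ps^3\oplus T^*_{q'}\Ps^3$. Its hyperplane $I(\Sigma)_t$ then maps onto one of the summands, say the first. Now use $F_q^2$ and $F_qI(\Sigma)_t$.

\emph{Step 2: a surface with isotropic differentials.} By Step 1 we have $h_\Sigma(t)<\delta$. So the least $s$ with $I(\Sigma)_s\neq0$ is at most $t$. Let $R_j$ be the image of $S_j$ in $\C^\Sigma$. The functions $\omega$ with $\omega R_s\subset R_s$ form a subalgebra of $\C^\Sigma$. They are therefore the functions that are constant on the blocks of some partition $\Sigma_1,\dots,\Sigma_r$, and $R_s$ is the direct sum of its restrictions to the blocks. By Step 1, $h_{\Sigma_i}(s)<\#\Sigma_i$ for every $i$.

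For $Q\in I(\Sigma)_s$ put $\omega_Q(p)=\langle dQ,dQ\rangle_p$. As $h_\Sigma(s)$ is constant near $f$, the polynomial $Q$ follows every deformation of $f$ inside $W$. Applying (\ref{eqMove}) to the tangent vectors in $QS_{d-s}$ gives
\[ \omega_QR_{d-s}\subset R_s.\]
In particular $\omega_Q$ is constant on each block. If $2s<d$ then $\omega_Q=0$, because $h_{\Sigma_i}(s+1)>h_{\Sigma_i}(s)$. If $2s=d$ then $\omega_Q=0$ is a system of $r$ quadratic equations in $Q$, while $\dim I(\Sigma)_s\geq\binom{s+3}3-\delta+r>r$. In both cases we can choose $Q\neq0$ with $\omega_Q=0$. Since $s$ is minimal, $dQ\neq0$ at some node $p$.

\emph{Step 3: a curve of contact.} Choose points $q_i\in\Sigma_i\setminus\{p\}$, and $g\in S_s$ with $g(p)\neq0$ and $g(q_i)=0$ for all $i$. For $f'\in W$ near $f$ choose $g_i(f')\in S_s$, holomorphic in $f'$, that agrees with $g$ on the $i$-th block of nodes of $f'$ and vanishes on the other blocks. Extend $g_i$ holomorphically to a neighborhood of $f$ in $S_d$. By (\ref{eqMove}) and Step 2, the vector field
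\[ (f',Q')\mapsto\Big(Q'g,\ \sum_i\langle dQ',dQ'\rangle_{q_i(f')}\,g_i(f')\Big)\]
on a neighborhood of $(f,Q)$ in $S_d\times S_s$ is tangent to the submanifold
\[ E=\{(f',Q'):f'\in W,\ Q'\mbox{ vanishes at the nodes of }f'\}.\]

Each $q_i$ is a critical point of $f+zQg$, and the restriction of the Hessian at $q_i$ to $\ker dQ$ does not depend on $z$. A nonzero covector is isotropic exactly when the Hessian is degenerate on its kernel. So $dQ$ remains isotropic at $q_i$, and $z\mapsto(f+zQg,Q)$ is an integral curve. It therefore lies in $E$ for small $z$.

Along this curve the node $p$ moves with nonzero velocity $-g(p)\Hess_p(f)^{-1}dQ$. It traces an arc on which $f=Q=0$ and $df=-zg\,dQ$. Hence $X$ and $V(Q)$ are tangent along an irreducible curve $C$ on which $dQ$ is not identically zero. Let $e=\deg C$.

Write $df=\kappa\,dQ$ along $C$, where $\kappa$ is a nonzero rational section of $\cO_{\tilde C}(d-s)$. A zero of $\kappa$ lies over a node $q$. The partial derivatives of $f$ generate $\mathfrak m_q$, so $dQ\neq0$ at $q$. The restriction of $f$ to $V(Q)$ has multiplicity two at $q$ and vanishes doubly along $C$. So $C$ is smooth at $q$, and the zero is simple. We conclude that at least $e(d-s)\geq ed/2$ nodes are smooth points of $C$. In particular $u=d-e\geq1$.

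\emph{Step 4: the count.} Lemma~\ref{lemCone}, (\ref{eqCast}) and $h^0(\cO_{\tilde C}(1))\leq e+1$ give
\[ h_\Sigma(d)=\delta\geq e(d-2)-2\sigma-1+h_\Sigma(u).\]
If $C$ is a plane curve then $ed/2\leq N<d^2/8$, so $e<d/4$. Here $\sigma=\binom e2$ and Lemma~\ref{lemTail} applies with $w=3$. We get
\[ \delta\geq e(u-1)+\tbinom{u+2}2-7>\tfrac{15}{32}d^2+\tfrac78d-6,\]
contradicting (\ref{eqUpper}). So $C$ is not a plane curve, $e\geq3$, and (\ref{eqNonplanar}) holds. Lemma~\ref{lemTail} now applies with $w=1$ and gives $\delta\geq\binom d2+2d-\frac72e-1$. This forces $e>d/2$.

Then more than $eu$ nodes are smooth points of $C$, so $h_{\Sigma\setminus C_{\sing}}(u)\geq h_C(u)$. By Lemma~\ref{lemCone} and Riemann--Roch,
\[ \delta\geq h_C(d)+h_C(u)-4e-h^1(\cO_{\tilde C}(1)).\]
Put $\eta=h_C(d)-\sum_{j=0}^d\min(2j+1,e)$, so that $\eta\geq\max(0,h_C(s-1)-s^2)$. Using (\ref{eqNonplanar}) for the first inequality and (\ref{eqUpper}) for the second, we obtain
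\begin{equation}\label{eqLast} h_C(u)-\tfrac12(u-1)^2-4+\eta\ \leq\ \delta-\tfrac12(d-1)^2\ \leq\ \tfrac12\min(d-1,17).\end{equation}
We have $h_C(u)\geq\sum_{j=0}^u\min(2j+1,e)$ and $e\geq\max(5,u+1)$.

Let $u\geq3$. If $e\geq6$ then $h_C(u)\geq\binom{u+2}2+5$, and the left hand side of (\ref{eqLast}) is at least $9$. If $e=5$ it is at least $8$, while $d\leq9$. Both are impossible.

Let $u\leq2$. Then $e(d-s)\leq\binom d2$ forces $s=t$, and for $u=1$ it forces $d$ to be even. At most $\binom d2-e(d-t)\leq t(u-1)$ nodes lie outside $C$. Since $I(\Sigma)_{t-1}=0$,
\[ \eta\geq\tbinom{t+2}3-t(u-1)-t^2=\tbinom t3-t(u-1).\]
For $u=1$ the left hand side of (\ref{eqLast}) is thus at least $\binom t3\geq t=d/2$. For $u=2$ it is at least $\binom t3-t+\frac92>t$. Both are again impossible.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmMain}, \ref{thmSharp} and \ref{thmLa}]
If $4\delta+4\leq\binom{d+3}3$, then $\delta$ general double points impose independent conditions on $S_d$, and a general surface singular at these points has nodes there and is smooth elsewhere (\cite[Corollary 4.5]{Mel} and \cite[Theorem 1.4]{CC}). Hence $U_\delta$ is nonempty for $\delta\leq\binom d2$. Its closure is a generically smooth component of codimension $\delta$.

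Let $\delta<\delta_0$. By Propositions~\ref{prpAdm}, \ref{prpReg} and~\ref{prpIrr} this is the only component. As $V_{d,\delta}$ is locally defined by $\delta$ equations, it is a local complete intersection. So it is Cohen--Macaulay and generically reduced, and therefore reduced.

Let $\delta=\delta_0$ and $d\neq9,11$. The same propositions show that the only other possible component is $L_\alpha$. This locus has codimension $\delta+\phi(\alpha)\leq\delta$ and does not meet $U_\delta$, so it is not contained in the closure of $U_\delta$. It is therefore a component, and by (\ref{eqTan}) it is generically nonreduced if $\alpha<d/2$. This proves Theorem~\ref{thmSharp}.

Finally, if $a<\alpha$ then $\codim L_a>a(d-1)$, so $L_a$ is not a component. If $a>\alpha$ then $\codim L_a<a(d-1)$. A component properly containing $L_a$ would have codimension $a(d-1)$ by Propositions~\ref{prpAdm} and~\ref{prpReg}, which is absurd. So $L_a$ is a component, and (\ref{eqTan}) gives the last assertion of Theorem~\ref{thmLa}.
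\end{proof}

\begin{remark} Let $f$ be any point of $V_{d,\delta}$ with $\delta<\delta_0$. The critical values define a map $(S_d,f)\to(\C^\delta,0)$. By Theorem~\ref{thmMain} its central fiber has codimension $\delta$, so the map is open. Hence any subset of the nodes can be smoothed while the others are kept, even if the surface has obstructed deformations.
\end{remark}

\end{document}
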